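\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\ins}{\mathcal{X}}
\newcommand{\outs}{\mathcal{A}}
\newcommand{\locals}{\mathcal{M}_\epsilon}
\newcommand{\noisy}{\mathcal{H}_\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ind}[1]{I\{#1\}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\uw}{\overline{V}}
\newcommand{\ideal}{Q^{\mathrm{id}}}

\begin{document}
\title{No-signalling event trees: Key rate and noise tolerance with few devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study key distribution with a fixed number of untrusted devices that have memory, against an eavesdropper who is limited only by the no-signalling principle. Barrett, Colbeck and Kent showed that one device per party suffices to generate a key, and asked whether this can be done efficiently and in the presence of noise. We prove that (i) no protocol achieves a positive key rate, even with noiseless devices, and that with one device per party and fixed alphabets, the number of uses needed for $\ell$ bits at security error $\zeta$ has the exact order $\ell/\zeta$; and (ii) a constant level of noise can nevertheless be tolerated, provided the honest devices are close to Popescu--Rohrlich boxes. For the second result, we control the noise by treating the devices as an imprecise probability tree.
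\end{abstract}

\maketitle

\section{Introduction}
Two distant parties, Alice and Bob, can agree on a secret key using devices built by their adversary, Eve, without assuming that quantum theory is correct. It is enough that the devices cannot be used for signalling. This was discovered by Jonathan Barrett, Lucien Hardy and Adrian Kent \cite{bhk}, and later protocols \cite{hrw2010,masanes2009,mrcwb} produce key at a positive rate from noisy devices. All of them need a separate, isolated device for every measurement. A device that is used repeatedly can remember its past, and the security proofs then fail. This difficulty has been overcome for an Eve who obeys quantum theory \cite{vv}, and for one who must measure her own system before the key is distilled \cite{pmla}.

Much less is known about a general no-signalling Eve. Barrett, Roger Colbeck and Kent \cite{bck2012} gave a secure protocol with a single device per party. Its rate tends to zero with its security error, and so does the noise it can tolerate. They left open whether the task can be achieved more efficiently and with reasonable noise tolerance. Work on this question has concentrated on one step of the usual protocols, where the outputs are hashed. H\"anggi, Renner and Wolf \cite{hrw2013} showed that hashing fails if outputs may depend on later inputs. When the order of time is respected, Arnon-Friedman and Ta-Shma \cite{aft} showed that any hash of $n$ outputs of a chained Bell experiment can be biased by $\Omega(1/n)$. Salwey and Wolf \cite{sw} found stronger attacks, and suggested that these might rule out noise-tolerant schemes with two devices. None of these results excludes a positive rate.

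We deal with both parts of the question. In Section~\ref{sec:rate} we prove that the key rate is zero. This holds for every protocol, with any amount of two-way discussion, for any honest devices, quantum or not, and for any fixed number of them. In Section~\ref{sec:prices} we show that our bound is sharp, up to a constant factor, for one device per party. In Section~\ref{sec:noise} we show that noise is not in itself an obstacle: one device per party suffices for a key of any length and with any security error, even if the honest devices err at a constant rate. To our knowledge, this is the first protocol with that property. It keeps the inputs of both devices secret, and it does not obtain its key by hashing the outputs.

This last result has two limitations. The protocol is enormously long, and its honest devices are noisy Popescu--Rohrlich boxes \cite{pr}, which quantum theory cannot supply. Whether noisy \emph{quantum} devices can produce a key at zero rate is a question we do not settle; see Section~\ref{sec:remarks}.

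Our noise estimates use a tool from the theory of imprecise probabilities. Gert de Cooman and Filip Hermans \cite{dch}, building on Shafer and Vovk's game-theoretic probability \cite{sv}, showed that in an event tree with a set of probability models in each node, the lower and upper expectations of a gamble are hedging prices, and can be found by backwards recursion. Devices with memory form such a tree, as we explain in Section~\ref{sec:boxes}. However imprecise this tree is, some gambles in it have a precise price, and Eve can learn nothing about those. We build our keys from such gambles, and we use backwards recursion to control the effect of noise. The bound on the rate comes from stopping Alice's devices, and then moving the stopping times.

\section{Devices, trees and protocols}\label{sec:boxes}

\subsection{Boxes and attacks}
Alice and Bob each own $d$ devices. Every device is used $n$ times. On each use, it receives an input from a finite set $\ins$ and returns an output from a finite set $\outs$, where $\abs{\outs}\geq2$. A \emph{record} $\omega=(\omega_A,\omega_B)$ lists all inputs and outputs of Alice's and of Bob's devices. A \emph{box} is a non-negative function $R$ of the record that satisfies the \emph{time-ordered no-signalling} requirement:\footnote{For $d=1$, this is the requirement of \cite{aft}.}
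\begin{enumerate}
\item[NS.] For every device and every $i\in\{0,\dots,n\}$, the sum of $R$ over that device's outputs after use $i$ does not depend on its inputs after use $i$.
\end{enumerate}
The sum of $R$ over all outputs is then a constant, its \emph{mass} $\abs{R}$. If $\abs{R}=1$ we call $R$ \emph{normalised}, and $R(\omega)$ is the probability of the outputs in $\omega$ given the inputs.

Eve keeps a system with an input $z$ and an output $e$, both from finite sets. An \emph{attack} is a family of boxes $R_{z,e}$ such that $R:=\sum_eR_{z,e}$ is normalised and does not depend on $z$.

\subsection{Protocols and their security}
Alice and Bob have private randomness and an authenticated public channel. In a \emph{protocol}, they use their devices and exchange finitely many messages, in any order. The public transcript $t$ says whether they accept. If so, they output keys $k$ and $k'$ in $\bits^\ell$, where $\ell\geq1$. Any uses of a device that are not needed are made with a fixed input, and their outputs are discarded.

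Collecting the probabilities of Alice's own choices into one factor, and those of Bob's into another, we see that for accepting $t$ the probability of $(t,k,k',e)$ has the form
\begin{equation}\label{eq:real}
  Q_z(t,k,k',e)=\sum_\omega\alpha_{t,k}(\omega_A)\beta_{t,k'}(\omega_B)R_{z,e}(\omega),
\end{equation}
where $\alpha$ and $\beta$ are non-negative and depend only on the protocol. The ideal protocol replaces both keys by one fresh uniform string:
\begin{equation*}
  \ideal_z(t,k,k',e):=2^{-\ell}\delta_{kk'}\sum_{l,l'}Q_z(t,l,l',e).
\end{equation*}
We adopt the composable security definition of \cite{bck2012}. A protocol is \emph{$\zeta$-secure} if for every attack
\begin{equation}\label{eq:secure}
  \frac12\sum_{t\text{ accepting}}\ \sum_{k,k'}\max_z\sum_e
  \bigl\lvert Q_z(t,k,k',e)-\ideal_z(t,k,k',e)\bigr\rvert\leq\zeta.
\end{equation}
The position of the maximum allows Eve to postpone her measurement until the key has been used.

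\subsection{The event tree for two devices}\label{sec:tree}
In this subsection, and in Sections~\ref{sec:prices} and~\ref{sec:noise}, we take $d=1$ and $\ins=\outs=\bits$. \emph{Round} $i$ consists of Alice's input and output $x_i,a_i$ and Bob's input and output $y_i,b_i$. We arrange these moves in an event tree, in the order $x_1,a_1,y_1,b_1,x_2,\dots$. A \emph{situation} is the record of an initial sequence of rounds.

A \emph{strategy} prescribes every input as a function of all earlier moves. In particular, $y_i$ may depend on $a_i$, so Alice and Bob would in general need a private channel to carry a strategy out. A record \emph{follows} a strategy if all its inputs are the prescribed ones.

\begin{proposition}[Properties of boxes]\label{prop:tree}
Let $R$ be a normalised box.
\begin{enumerate}[1.]
\item There are normalised one-round boxes $P_u$, one for each situation $u$ with fewer than $n$ rounds, such that $R(\omega)=\prod_iP_{\omega_{<i}}(a_i,b_i\vert x_i,y_i)$ \emph{[local models]}.
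\item Let $h_i$ be a function of the first $i$ rounds, for $i=1,\dots,n$. If
\begin{equation*}
  \sum_{x,a,y,b}P_u(a,b\vert x,y)h_i(u,x,a,y,b)=c_i
\end{equation*}
in all situations $u$ with $i-1$ rounds, then $\sum_\omega R(\omega)\prod_ih_i(\omega)=\prod_ic_i$. For non-negative $h_i$, the same holds with `$\leq$' in both places \emph{[backwards recursion]}.
\item The sum of $R$ over the records that follow a given strategy is $1$ \emph{[strategies]}.
\end{enumerate}
\end{proposition}

A \emph{gamble} $f$ is a real function of the record. We let $R(f):=4^{-n}\sum_\omega R(\omega)f(\omega)$. For normalised $R$, this is the expectation of $f$ when all inputs are fair coin flips. Its infimum and supremum over all normalised boxes are the lower and upper prices of $f$. If both are equal to $c$, we say that $f$ has \emph{precise price} $c$. In that case $R(f)=c\abs{R}$ for every box. By Proposition~\ref{prop:tree}.3, the indicator of following a strategy has precise price $4^{-n}$.

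\begin{example}[Noisy Popescu--Rohrlich boxes]\label{ex:pr}
Say that a round has an \emph{error} if $\nu:=a\oplus b\oplus xy$ equals $1$. The Popescu--Rohrlich (PR) box has uniform outputs and never errs. Let $\locals$ be the set of normalised one-round boxes that err with probability at most $\epsilon$ on each input pair. Let $\noisy$ be the set of normalised boxes whose local models can all be chosen in $\locals$. This is an imprecise probability tree: the noise may be unknown, may vary in time, and may depend on the inputs and on the past.

For a box in $\locals$, let $A_x$ and $B_y$ be the probabilities that $a=1$ and that $b=1$. Neighbours in the cyclic sequence
\begin{equation*}
  A_0,\ B_0,\ A_1,\ 1-B_1,\ 1-A_0,\ 1-B_0,\ 1-A_1,\ B_1
\end{equation*}
differ by at most $\epsilon$. So all these probabilities lie within $2\epsilon$ of $1/2$. Moreover, if $y$ is chosen as a function of $a$, an error has probability at most $2\epsilon$. $\blacklozenge$
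\end{example}

\section{The key rate is zero}\label{sec:rate}
We return to general $d$, $\ins$ and $\outs$, and let $q:=\abs{\ins}\abs{\outs}$.

\begin{theorem}[Rate Theorem]\label{theo:rate}
Suppose that a $\zeta$-secure protocol for $\ell$-bit keys accepts with probability $p$ on some normalised box.
\begin{enumerate}[1.]
\item If $m$ is a positive integer with $(1+q^m)^d\leq2^{\ell-1}$, then $p\leq4\zeta(1+2\lceil n/m\rceil)^d$.
\item For every $\ell\geq1$, we have $p\leq4\abs{\outs}^d\zeta(1+2n)^d$.
\end{enumerate}
\end{theorem}

\noindent
Suppose for instance that $p\geq1/2$ and $8\zeta\leq6^{-d}$. The first statement then gives $m\leq4n(8\zeta)^{1/d}$ for every admissible $m$. Since $1+q^m\leq2q^m$, it follows that
\begin{equation*}
  \ell\leq1+d+d\bigl[1+4n(8\zeta)^{1/d}\bigr]\log_2q.
\end{equation*}
So for fixed alphabets and a fixed number of devices, $\ell/n\to0$ whenever $n\to\infty$ and $\zeta\to0$. The second statement shows that even for a single bit, the security error cannot decrease faster than a power of $n$.

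The idea is easiest to see for $d=1$. Suppose Alice's device is \emph{stopped} after use $\tau$, meaning that its later outputs are pure noise. If the protocol still accepts, the two keys must agree, and this can only be because the key is determined by the transcript and by the first $\tau$ uses. If the device is stopped after use $\tau+m$ instead, then the first $\tau$ uses still narrow the key down to a short list.

Eve now lets a hidden bit choose between these two stopping times. Her own system outputs this bit, added to the answer to the question `is the string $k$ on the list?'. This is no signal, because the hidden bit is uniform. But if one stopping time makes acceptance likelier than the other, then acceptance tells her something about the hidden bit, and she can distinguish the true key from a random one. So the acceptance probability can increase by only $O(\zeta)$ in every $m$ uses.\footnote{Leaking information through the decision to abort is an idea from \cite{bck2013}. That no-signalling systems can compute any function up to a hidden bit is due to van Dam \cite{vandam}, and was used against a particular protocol in \cite{bck2012}. The comparison of successive stopping times resembles Cleve's argument for coin flipping \cite{cleve}.}

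\section{From precise prices to secret keys}\label{sec:prices}
We now turn to constructing protocols. Suppose Alice and Bob have run a \emph{block} of $n_0$ rounds with uniformly random inputs. An \emph{attempt} is a subsequent public discussion that either fails, or succeeds with transcript $\pi$ and keys $k,k'$. Let $F_{\pi,k,k'}(\omega)$ be the probability of the latter outcome, given the block's record $\omega$.

Ideally, $F_{\pi,k,k'}$ would vanish for $k\neq k'$, and $F_{\pi,k,k}$ would have a precise price that does not depend on $k$. Every key would then be equally likely under each of Eve's boxes $R_{z,e}$. We ask for this only approximately. Choose gambles $G_{\pi,k}$ with precise prices $c_\pi$ that do not depend on $k$, and define the \emph{defect} and the \emph{success} gambles by
\begin{equation*}
  D:=\sum_{\pi,k,k'}\abs{F_{\pi,k,k'}-\delta_{kk'}G_{\pi,k}}
  \quad\text{and}\quad
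  S:=\sum_{\pi,k,k'}F_{\pi,k,k'}.
\end{equation*}
The defect is a known function of the record, so Alice and Bob can monitor it. Let $\Delta>0$ be an upper bound for $D$, let $0<\zeta<1$ and put $\gamma:=\zeta/(\zeta+\Delta)$. They repeat the following steps at most $M$ times, and abort if they have not accepted by then.\footnote{Testing until a randomly chosen moment, and never using the devices after the key has been generated, is the central idea in \cite{bck2012}.}
\begin{enumerate}[T1.]
\item They run a new block with uniformly random inputs. Then Alice publicly chooses T2 with probability $1-\gamma$, and T3 with probability $\gamma$.
\item They publish the block's record $\omega$, and abort with probability $D(\omega)/\Delta$.
\item They make the attempt. If it succeeds, they accept its keys and stop.
\end{enumerate}

\begin{theorem}[Certification Theorem]\label{theo:certify}
This protocol is $\zeta$-secure. Suppose moreover that, given any record of the earlier blocks, the normalised box $H$ of each block satisfies $H(S)\geq\sigma$ and $H(D)\leq\delta\zeta H(S)$. Then the protocol accepts with probability at least $1-\delta-(1-\gamma\sigma)^M$.
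\end{theorem}

As a first application, we find that the Rate Theorem is sharp for two devices.

\begin{proposition}\label{prop:sharp}
There is a constant $C$ such that for all $\ell\geq1$ and $0<\zeta<1$, some $\zeta$-secure protocol for $\ell$-bit keys with $d=1$, binary inputs and outputs, and $n\leq C\ell/\zeta$ accepts with probability at least $1/2$ on independent PR boxes.
\end{proposition}

\noindent
Conversely, for $\zeta\leq1/48$ any such protocol needs $n=\Omega(\ell/\zeta)$. This follows from Theorem~\ref{theo:rate}.1 with $m=\lfloor(\ell-2)/2\rfloor$ when $\ell\geq4$, and from Theorem~\ref{theo:rate}.2 when $\ell\leq3$.

\section{A protocol that tolerates noise}\label{sec:noise}
From here on, we fix $\epsilon:=10^{-4}$. We have not tried to optimise this value.

\begin{theorem}[Noise Theorem]\label{theo:noise}
For all $\ell\geq1$ and all $\zeta,\delta\in(0,1)$ there is a $\zeta$-secure protocol for $\ell$-bit keys, with one binary device per party, that accepts with probability at least $1-\delta$ on every box in $\noisy$.
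\end{theorem}

In view of the Certification Theorem, we need an attempt whose defect is small compared with its probability of success. Our aim is that, conditional on success, the record should look as if it had followed a strategy that depends on the key.

\subsection{Guessing the inputs}
Suppose Bob has a guess $\hat x$ for Alice's input in some round. He can calculate
\begin{equation}\label{eq:syndrome}
  s:=b\oplus y\oplus\hat xy=a\oplus y\oplus(x\oplus\hat x)y\oplus\nu.
\end{equation}
Assume for a moment that there are no errors, and that Bob gives up unless $s=0$ in all rounds. Where his guess is right, this means that $y=a$, as a strategy might have prescribed. Where his guess is wrong, it means that $a=0$. So if he guesses at random and does not give up, only about a quarter of Alice's outputs are ones. She can see this, and give up in turn. If neither gives up, Bob has guessed her inputs well, and nothing about them has been published.

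\subsection{Guessing the errors}
With noise, $s=0$ and $\hat x=x$ imply that $y=a\oplus\nu$. No strategy can prescribe this, because $\nu$ is only revealed after $y$. But a strategy can choose a guess $w$ for the errors in a window of rounds, prescribe $y=a\oplus w$, and continue with new windows until the guess happens to be right. Bob recognises that window on his own, since it is the one where $s=0$. In the earlier windows he cannot be sure that $y\oplus w$ equals $a$. So we let Alice's inputs in each window depend on her earlier outputs, and the next window then checks this too.\footnote{Letting each symbol depend on the entire past, so that a disagreement is exposed later, is the principle behind tree codes \cite{schulman}. Discarding all but a rare, publicly announced event goes back to Maurer's advantage distillation \cite{maurer}.}

\subsection{The attempt}
Let $N$ be a positive integer, let $\abs{\cdot}$ denote the Hamming weight of a string, and put
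\begin{equation*}
  W:=\{w\in\bits^N\colon\abs{w}\leq N/1000\}
  \quad\text{and}\quad
  L:=\bigl\lceil N\abs{W}(1-2\epsilon)^{-N}\bigr\rceil.
\end{equation*}
A block consists of $L$ \emph{windows} of $N$ rounds, so $n_0=LN$. We write $x^j,a^j,y^j,b^j,\nu^j\in\bits^N$ for the inputs, outputs and errors in window $j$. Operations on strings are coordinate-wise. After the block has been run, Alice and Bob proceed as follows.
\begin{enumerate}[{A}1.]
\item Alice draws and publishes a family $\xi$ of tables $\xi_j\colon\bits^\ell\times(\bits^N)^{j-1}\to\bits^N$, $j=1,\dots,L$, with independent and uniform entries.
\item Alice draws $k$ uniformly. She is \emph{satisfied} if $x^j=\xi_j(k,a^1,\dots,a^{j-1})$ and $\abs{a^j}\geq0.43N$ for all $j$.
\item Bob draws $k'$ uniformly, and $w^1,\dots,w^L$ independently and uniformly from $W$. He calculates
\begin{equation*}
  \hat a^j:=y^j\oplus w^j,\quad
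  \hat x^j:=\xi_j(k',\hat a^1,\dots,\hat a^{j-1}),\quad
  s^j:=b^j\oplus y^j\oplus\hat x^jy^j.
\end{equation*}
He is \emph{satisfied} if there is an $r\leq L$ such that $0<\abs{s^j}\leq N/100$ for $j<r$, $s^r=0$, $w^r=0$, and $y^j=0$ for $j>r$.
\item Both announce whether they are satisfied. If they are, the attempt succeeds with keys $k$ and $k'$.
\end{enumerate}
The condition $w^r=0$ merely contributes a factor $1/\abs{W}$, since $s^r$ does not depend on $w^r$. Let $f_{\xi,k,k'}(\omega)$ be the probability, over $w^1,\dots,w^L$, that both are satisfied.

We compare this with the following strategy $\mathcal{S}(\xi,k,w)$. It prescribes $x^j=\xi_j(k,a^1,\dots,a^{j-1})$ in all windows. It prescribes $y^j=a^j\oplus w^j$ up to and including the first window with $\nu^j=w^j$, where we say that it \emph{halts}, and $y^j=0$ afterwards. Let $g_{\xi,k}(\omega)$ be the probability, over $w^1,\dots,w^L$, that $\omega$ follows $\mathcal{S}(\xi,k,w)$. This gamble has precise price $4^{-n_0}$.

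\begin{proposition}\label{prop:estimate}
There are numbers $\eta_N=O(Ne^{-0.0004N})$ such that for all $\ell$, all $k$ and $k'$, and all $H$ in $\noisy$ with $n_0$ rounds,
\begin{equation*}
  \ex_\xi\sum_\omega H(\omega)\abs{f_{\xi,k,k'}(\omega)-\delta_{kk'}g_{\xi,k}(\omega)}\leq\eta_N.
\end{equation*}
\end{proposition}

\noindent
The Noise Theorem follows by taking $N$ of order $\ell+\log(1/\delta\zeta)$. The total number of rounds is doubly exponential in $N$.

\section{Additional remarks}\label{sec:remarks}
The Rate Theorem excludes a positive rate for quantum devices, noisy or not. It leaves room for a protocol that works at zero rate with noisy quantum devices, and we know neither such a protocol nor an attack on all of them.

We can say why our construction does not provide one. It rests on the fact that a round in which Bob guesses blindly has total weight less than $1$, after multiplication by factors whose logarithms have positive mean when he guesses correctly; see Lemma~\ref{lem:weights}. This cannot happen for a quantum box $P$. Let a random table entry $\mu$ prescribe the inputs $x(\mu)$ and $y(\mu,a)$, let $\hat\mu$ be an independent copy of $\mu$, and let $\phi$ and $\psi$ be real functions. Then
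\begin{multline*}
  \ln\ex\sum_{y,a,b}P(a,b\vert x(\mu),y)\,e^{\phi(\mu,a)+\psi(\hat\mu,y,b)}\\
  \geq\ex\sum_{a,b}P(a,b\vert x(\mu),y(\mu,a))\,[\phi(\mu,a)+\psi(\mu,y(\mu,a),b)].
\end{multline*}
Indeed, take projective measurements on a finite-dimensional system, and let $A_\mu$ and $B_{\mu,y}$ be the observables with values $\phi(\mu,a)$ and $\psi(\mu,y,b)$. With $X:=\ex\,e^{A_\mu}$ and $Y:=\ex\sum_ye^{B_{\mu,y}}$, the left-hand side is $\ln\langle X\otimes Y\rangle\geq\langle\ln X\rangle+\langle\ln Y\rangle$. Operator concavity of the logarithm gives $\ln X\geq\ex A_\mu$ and $\ln Y\geq\ex\ln\sum_ye^{B_{\mu,y}}$. Operator monotonicity gives $\ln\sum_ye^{B_{\mu,y}}\geq B_{\mu,y(\mu,a)}$, and we apply this separately for each outcome $a$ of Alice's measurement.

Two quantitative questions also remain. We do not know how much noise on a PR box can be tolerated, and we do not know whether the exponent $1/d$ in our bound on the rate is the right one for $d\geq2$.

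\appendix
\section{Proofs of main results}
We give the proofs in the order in which the results were stated, except that the Noise Theorem comes last. We write $\ind{\cdot}$ for indicators.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $R_i$ be the sum of $R$ over all outputs after round $i$. By NS, it depends only on the first $i$ rounds. For a situation $u$ with $i-1$ rounds and $R_{i-1}(u)>0$, put $P_u(a,b\vert x,y):=R_i(u,x,a,y,b)/R_{i-1}(u)$. Again by NS, this is a normalised one-round box. If $R_{i-1}(u)=0$, choose $P_u$ arbitrarily. The first statement follows by telescoping.

For the second statement, sum over the rounds one at a time, starting with the last. For the third, let $h_i$ indicate that the inputs in round $i$ are the prescribed $x$ and $y(a)$. Since $\sum_bP_u(a,b\vert x,y)$ does not depend on $y$, we have $\sum_{a,b}P_u(a,b\vert x,y(a))=1$, and the second statement applies with $c_i=1$.
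\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rate}]
Let $H$ be the given normalised box, and number Alice's devices from $1$ to $d$. For a vector $\tau$ of $d$ non-negative integers, let $\omega^\tau$ be the part of $\omega_A$ that consists of the first $\tau_j$ uses of device $j$, for every $j$. Entries larger than $n$ are read as $n$. Define the \emph{stopped} box $H_\tau$ by summing $H$ over all of Alice's outputs outside $\omega^\tau$, and replacing them by independent uniform ones. This is a normalised box that depends only on $\omega^\tau$ and $\omega_B$. Let $p(\tau)$ be the probability that the protocol accepts on it.

We first show that on $H_\tau$, the key can be predicted from $(t,\omega^\tau)$. Apply Eq.~\eqref{eq:secure} to the attack that consists of the single box $H_\tau$. Since $Q$ and $\ideal$ have the same total mass, the probability of accepting with $k\neq k'$ is at most $\zeta$. By the product form of the terms in Eq.~\eqref{eq:real}, the keys $k$ and $k'$ are independent given $(t,\omega^\tau)$. The conditional probability that they agree is therefore at most that of the likeliest value $\kappa_\tau(t,\omega^\tau)$ of $k$. Hence, on $H_\tau$,
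\begin{equation}\label{eq:predict}
  \Pr[\text{accept and }k\neq\kappa_\tau(t,\omega^\tau)]\leq\zeta.
\end{equation}

Now fix a set $J\subseteq\{1,\dots,d\}$ and a vector $\tau$ that vanishes outside $J$. Let $\theta$ range over the vectors in $\bits^d$ that vanish outside $J$, and let $\abs{\theta}$ be the number of ones in $\theta$. There are at most $q^{m\abs{\theta}}$ ways to extend $\omega^\tau$ to $\omega^{\tau+m\theta}$. For given $(t,\omega^\tau)$, the predictions $\kappa_{\tau+m\theta}$ therefore take at most $(1+q^m)^d\leq2^{\ell-1}$ values altogether. Choose a list $\Lambda(t,\omega^\tau)$ of \emph{exactly} $2^{\ell-1}$ keys that contains them all. Let $\rho_\theta$ be the probability, on $H_{\tau+m\theta}$, of accepting with $k\notin\Lambda(t,\omega^\tau)$. Then $\rho_\theta\leq\zeta$, by Eq.~\eqref{eq:predict}.

Eve's inputs will be the pairs $z=(t,k)$, and her outputs will be bits. Define $\chi_z(\omega):=\ind{k\notin\Lambda(t,\omega^\tau)}$ and
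\begin{equation*}
  R_{z,e}(\omega):=2^{-\abs{J}}\sum_\theta H_{\tau+m\theta}(\omega)\,
  \ind{e\equiv\chi_z(\omega)+\abs{\theta}\bmod2}.
\end{equation*}
The sum over $e$ is normalised and does not depend on $z$. We must verify NS for each $R_{z,e}$. For Bob's devices, and for Alice's device $j$ with $i\geq\tau_j$, the indicator involves none of the inputs and outputs in question, so NS is inherited from the stopped boxes. If $i<\tau_j$, then $j\in J$, and we first sum over the outputs of device $j$ after use $\tau_j$. After this, the factor coming from $H_{\tau+m\theta}$ no longer depends on $\theta_j$. Summing over $\theta_j$ then replaces the indicator by $1$. What remains is a sum of marginals of stopped boxes, and NS is again inherited. So we have defined an attack.

In Eq.~\eqref{eq:secure}, choose $z=(t,k)$ in the term for $(t,k,k')$. This gives
\begin{equation*}
  \Bigl\lvert\sum_{t,k,k',e}(-1)^e\bigl[Q_{(t,k)}(t,k,k',e)-\ideal_{(t,k)}(t,k,k',e)\bigr]\Bigr\rvert\leq2\zeta,
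\end{equation*}
where $t$ ranges over the accepting transcripts. Every list contains half of the keys, so $\sum_k(-1)^{\chi_{(t,k)}(\omega)}=0$ for all $t$ and $\omega$, and the ideal terms sum to zero. The real terms sum to $2^{-\abs{J}}\sum_\theta(-1)^{\abs{\theta}}[p(\tau+m\theta)-2\rho_\theta]$. Consequently,
\begin{equation}\label{eq:difference}
  \Bigl\lvert\sum_\theta(-1)^{\abs{\theta}}p(\tau+m\theta)\Bigr\rvert
  \leq2^{\abs{J}}\bigl(2\zeta+2\max_\theta\rho_\theta\bigr)
  \leq2^{\abs{J}}4\zeta.
\end{equation}

Let $K:=\lceil n/m\rceil$, so $p=p(Km,\dots,Km)$. In each coordinate, write the value at $Km$ as the value at $0$ plus $K$ increments of length $m$. This expresses $p$ as a sum of mixed differences of the type bounded in Eq.~\eqref{eq:difference}, with $K^{\abs{J}}$ terms for each $J$, the empty set included. So $p\leq4\zeta\sum_J(2K)^{\abs{J}}=4\zeta(1+2K)^d$, which is the first statement.

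For the second statement, take $m=1$, and let $\Lambda(t,\omega^\tau)$ be any list of $2^{\ell-1}$ keys that contains $\kappa_\tau(t,\omega^\tau)$. Since $H_{\tau+\theta}\leq\abs{\outs}^dH_\tau$ point-wise, Eq.~\eqref{eq:predict} gives $\rho_\theta\leq\abs{\outs}^d\zeta$. The argument now goes through with $4\abs{\outs}^d\zeta$ instead of $4\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:certify}]
Consider any attack. Let $v$ range over the partial transcripts after which a new block is started. Multiply $R_{z,e}$ by the probability of the earlier inputs, and by the probability of $v$ given the earlier records. Then sum over these earlier records, and over all outputs after the new block. By NS, the result is a box $R^v_{z,e}$ on the new block. Moreover, $R^v:=\sum_eR^v_{z,e}$ does not depend on $z$.

An accepting transcript has the form $t=(v,\pi)$, and
\begin{equation*}
  Q_z(t,k,k',e)=\gamma R^v_{z,e}(F_{\pi,k,k'})
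  =\gamma\delta_{kk'}c_\pi\abs{R^v_{z,e}}+\gamma R^v_{z,e}(E_{\pi,k,k'}),
\end{equation*}
where $E_{\pi,k,k'}:=F_{\pi,k,k'}-\delta_{kk'}G_{\pi,k}$. The first term on the right is unchanged when we pass to $\ideal_z$. For every $z$, therefore,
\begin{equation*}
  \sum_e\abs{Q_z(t,k,k',e)-\ideal_z(t,k,k',e)}
  \leq\gamma R^v\Bigl(\abs{E_{\pi,k,k'}}+2^{-\ell}\delta_{kk'}\sum_{l,l'}\abs{E_{\pi,l,l'}}\Bigr).
\end{equation*}
This bound does not depend on $z$, so the left-hand side of Eq.~\eqref{eq:secure} is at most $\gamma\sum_vR^v(D)$. On the other hand, the probability of aborting in step T2 is
\begin{equation}\label{eq:abort}
  \frac{1-\gamma}{\Delta}\sum_vR^v(D)=\frac{\gamma}{\zeta}\sum_vR^v(D).
\end{equation}
As this is at most $1$, the protocol is $\zeta$-secure.

Under the additional assumption, each $R^v$ is a non-negative combination of boxes $H$ with $H(D)\leq\delta\zeta H(S)$. The probability in Eq.~\eqref{eq:abort} is then at most $\delta\gamma\sum_vR^v(S)\leq\delta$, because $\gamma\sum_vR^v(S)$ is the probability of accepting. Finally, every block that is started leads to acceptance with conditional probability at least $\gamma\sigma$. So the probability of running out of blocks is at most $(1-\gamma\sigma)^M$.
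\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $n_0=\ell$. In the attempt, Alice and Bob publish their inputs $\pi=(x^*,y^*)$, and take $k=a$ and $k'=b\oplus xy$, coordinate-wise. So $S=1$.

First consider a single round, and the linear space of real functions that satisfy NS. If such a function vanishes on all records with an error, its marginals satisfy the relations in Example~\ref{ex:pr} with equality and with its mass in place of $1$, so it is a multiple of the PR box. The linear functional $R\mapsto R(\ind{x=x^*,y=y^*,a=k})-\abs{R}/8$ vanishes on the PR box. It is therefore a linear combination of the values of $R$ on the records with an error. Subtracting this combination, we find a one-round gamble $h_{x^*,y^*,k}$ with precise price $1/8$ that equals $\ind{x=x^*,y=y^*,a=k}$ whenever there is no error.\footnote{Identities of this kind underlie the security proofs in \cite{hrw2010,masanes2009}.} Let $c$ bound the absolute values of these eight gambles.

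Let $G_{\pi,k}$ be a product with one factor for each round $i$. This factor is $h_{x_i^*,y_i^*,k_i}$ if no earlier round has an error, and $1/8$ otherwise. By Proposition~\ref{prop:tree}.2, it has precise price $8^{-\ell}$. On records without errors, $D=0$. On the others, $\sum_{\pi,k}\abs{G_{\pi,k}}$ is a product in which the first round with an error contributes at most $8c$, and all other rounds contribute $1$. So we may take $\Delta=1+8c$. Now apply Theorem~\ref{theo:certify} with $\delta=0$, $\sigma=1$ and $M=\lceil1/\gamma\rceil$.
\end{proof}

For the proof of Proposition~\ref{prop:estimate}, we need one more notion. Let $h$ be a non-negative function of the record of one window. Its \emph{upper weight} $\uw(h)$ is the supremum of $\sum_\omega H(\omega)h(\omega)$ over all $N$-round boxes $H$ in $\noisy$. Given the earlier windows, the box of each window is again of this type. By backwards recursion over the windows, we therefore have for every $H$ in $\noisy$ with $n_0$ rounds that
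\begin{equation}\label{eq:recursion}
  \sum_\omega H(\omega)\prod_{j=1}^Lh_j(x^j,a^j,y^j,b^j)\leq\prod_{j=1}^L\uw(h_j).
\end{equation}

\begin{lemma}\label{lem:weights}
Consider the following functions of $x,a,y,b\in\bits^N$:
\begin{align*}
  h_{\mathrm{right}}&:=2^{-N}\abs{W}^{-1}\ind{y\oplus a\in W},\\
  h_{\mathrm{idle}}&:=2^{-N}\ind{y=0},\\
  h_{\mathrm{far}}&:=2^{-N}\ind{y\oplus a=\nu\notin W},\\
  h_{\mathrm{slip}}&:=2^{-N}\ind{\abs{b\oplus y\oplus xy}\leq N/100},\\
  h_{\mathrm{wrong}}&:=4^{-N}\ind{\abs{a}\geq0.43N}\textstyle\sum_{\hat x}\ind{\abs{b\oplus y\oplus\hat xy}\leq N/100},\\
  h_{\mathrm{last}}&:=4^{-N}\ind{\abs{a}\geq0.43N}\textstyle\sum_{\hat x}\ind{b\oplus y\oplus\hat xy=0}.
\end{align*}
Their upper weights are at most $1$, $1$, $e^{-0.000609N}$, $1.06^N$, $0.99^N$ and $0.93^N$, respectively.
\end{lemma}

\begin{proof}
The first two functions are mixtures of indicators of strategies, so Proposition~\ref{prop:tree}.3 applies.

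For the third, fix $x$ and $w$. Under the strategy $y=a\oplus w$, the event $\nu=w$ has probability at most $(2\epsilon)^{\abs{w}}$, by Example~\ref{ex:pr}. Hence
\begin{equation*}
  \uw(h_{\mathrm{far}})\leq\sum_{w\notin W}(2\epsilon)^{\abs{w}}
  \leq5^{-N/1000}(1+10\epsilon)^N\leq e^{-0.000609N}.
\end{equation*}

For the remaining three, let $\lambda:=1/100$. We use the bounds $\ind{\abs{s}\leq N/100}\leq\lambda^{\abs{s}-N/100}$ and $\ind{\abs{a}\geq0.43N}\leq2^{\abs{a}-0.43N}$, which turn the functions into products over the rounds. By Proposition~\ref{prop:tree}.2, it then suffices to consider a single round, with local model $P\in\locals$.

Given $x$, $\hat x$ and $y$, the bit $s=b\oplus y\oplus\hat xy$ determines $b$, and each value of $b$ has probability at most $1/2+2\epsilon$. Summing over the two values of $y$, we find that a round of $h_{\mathrm{slip}}$ contributes at most
\begin{equation*}
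  (1+4\epsilon)(1+\lambda)\lambda^{-1/100}<1.06.
\end{equation*}

Next, fix $x$, $\hat x$, $y$ and $s$. By Eq.~\eqref{eq:syndrome}, there is no error precisely when $a$ equals $a^*:=s\oplus y\oplus(x\oplus\hat x)y$. So for the corresponding $b$,
\begin{equation*}
  \sum_aP(a,b\vert x,y)2^a\leq(\tfrac12+2\epsilon)2^{a^*}+\epsilon\leq(\tfrac12+3\epsilon)2^{a^*}.
\end{equation*}
The sum of $2^{a^*}$ over $y$ is $3$ if $x=\hat x$, and $2^{s+1}$ otherwise. Its average over $x$ and $\hat x$ is therefore $5/2$ for $s=0$, and $7/2$ for $s=1$. A round of $h_{\mathrm{wrong}}$ and a round of $h_{\mathrm{last}}$ thus contribute at most
\begin{equation*}
  (1+6\epsilon)\frac{5+7\lambda}{4}\lambda^{-1/100}2^{-0.43}<0.99
  \quad\text{and}\quad
  (1+6\epsilon)\frac54\,2^{-0.43}<0.93,
\end{equation*}
respectively. In these estimates we have used that $\lambda^{-1/100}<1.0472$ and $2^{0.43}>1.347$.
\end{proof}

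\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The usual entropy bound for a Hamming ball gives $\abs{W}\leq e^{0.00791N}$. Since $(1-2\epsilon)^{-1}\leq e^{0.000201}$, we have
\begin{equation}\label{eq:sizes}
  L/\abs{W}\leq2Ne^{0.000201N}
  \quad\text{and}\quad
  L\leq2Ne^{0.0082N}.
\end{equation}
The index $r$ in step A3 is unique, and the guesses after window $r$ play no part. So
\begin{equation*}
  f_{\xi,k,k'}=\sum_{r=1}^L\abs{W}^{-r}\sum_{w^1,\dots,w^{r-1}\in W}I_{r,w},
\end{equation*}
where $I_{r,w}$ indicates that Alice is satisfied and that Bob's conditions on the $s^j$ and $y^j$ hold for this $r$. Call a term \emph{right} if $k=k'$ and $\hat a^j=a^j$ for all $j<r$, and \emph{wrong} otherwise. In a non-zero right term, we have $\hat x^j=x^j$ and $s^j=y^j\oplus a^j\oplus\nu^j$ for all $j\leq r$. Write $f_{\xi,k,k'}=f_1+f_2+f_3$, where $f_1$ collects the right terms with $y^r\oplus a^r\in W$, $f_2$ the other right terms, and $f_3$ the wrong ones. For $k\neq k'$, only $f_3$ is present.

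We begin with $f_1$, for $k=k'$. A record can follow $\mathcal{S}(\xi,k,w)$ and halt in window $r$ only if $w^j=y^j\oplus a^j$ for all $j\leq r$. When these $r$ strings lie in $W$, this has probability $\abs{W}^{-r}$. It follows that $f_1(\omega)$ is the probability, over $w$, that $\omega$ follows $\mathcal{S}(\xi,k,w)$ and that in addition
\begin{enumerate}[(i)]
\item the strategy halts in some window $r\leq L$;
\item $\abs{a^j}\geq0.43N$ for all $j$; and
\item $\abs{w^j\oplus\nu^j}\leq N/100$ in all windows before it halts.
\end{enumerate}
So $f_1\leq g_{\xi,k}$, and $\sum_\omega H(\omega)[g_{\xi,k}(\omega)-f_1(\omega)]$ is the probability that one of (i)--(iii) fails when the strategy, with random $w$, is run on $H$.

As long as it has not halted, a window has $w^j=\nu^j=0$ with conditional probability at least $(1-2\epsilon)^N/\abs{W}\geq N/L$. So (i) fails with probability at most $e^{-N}$. Each of Alice's outputs is $1$ with conditional probability at least $0.4998$. By the martingale form of Hoeffding's inequality \cite{hoeffding},\footnote{If $N$ successive $\bits$-valued variables each have conditional mean at least $p$, then their sum is at most $(p-c)N$ with probability at most $e^{-2c^2N}$, for all $c\geq0$.} (ii) fails with probability at most $Le^{-2(0.0698)^2N}\leq Le^{-0.0097N}$. If (iii) fails, then $\abs{\nu^j}>0.009N$ for some $j$. Each round errs with conditional probability at most $2\epsilon$, so Markov's inequality for $e^{2\abs{\nu^j}}$ bounds the probability of this by
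\begin{equation*}
  Le^{-0.018N}[1+2\epsilon(e^2-1)]^N\leq Le^{-0.016N}.
\end{equation*}
By Eq.~\eqref{eq:sizes}, these three probabilities add up to $O(Ne^{-0.0015N})$.

We now turn to $f_2$. For a fixed record and fixed guesses, each table $\xi_j$ is consulted once by Alice and once by Bob, and different tables are independent. In a right term, they consult the same entry for $j\leq r$, and Bob's entry is irrelevant for $j>r$. Averaging over $\xi$ therefore gives a factor $2^{-N}$ for each window. After dropping some conditions, the contribution of index $r$ to $\ex_\xi f_2$ is at most $\abs{W}^{-1}$ times a product with factors $h_{\mathrm{right}}$ for $j<r$, $h_{\mathrm{far}}$ for $j=r$, and $h_{\mathrm{idle}}$ for $j>r$. By Eq.~\eqref{eq:recursion}, Lemma~\ref{lem:weights} and Eq.~\eqref{eq:sizes},
\begin{equation*}
  \sum_\omega H(\omega)\ex_\xi f_2(\omega)\leq\frac{L}{\abs{W}}e^{-0.000609N}\leq2Ne^{-0.0004N}.
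\end{equation*}

Finally, consider $f_3$. For a wrong term, let $i:=0$ if $k\neq k'$, and otherwise let $i$ be the first window with $\hat a^i\neq a^i$. So $0\leq i<r$. For $j\leq i$, Alice and Bob consult the same entry of $\xi_j$, and $\hat x^j=x^j$. For $j>i$ they consult different entries, which are independent and uniform, whatever the guesses are. Average over $\xi$, drop some conditions, and sum over $w^1,\dots,w^{r-1}$. We then find that the contribution of the pair $(i,r)$ to $\ex_\xi f_3$ is at most $\abs{W}^{-1}$ times a product with the following factors:
\begin{center}
\begin{tabular}{c|ccccc}
  window & $j<i$ & $j=i$ & $i<j<r$ & $j=r$ & $j>r$\\
  \hline
  factor & $h_{\mathrm{right}}$ & $h_{\mathrm{slip}}$ & $h_{\mathrm{wrong}}$ & $h_{\mathrm{last}}$ & $h_{\mathrm{idle}}$
\end{tabular}
\end{center}
For $i=0$, the first two kinds of factor are absent. Using Eq.~\eqref{eq:recursion}, Lemma~\ref{lem:weights} and Eq.~\eqref{eq:sizes} once more, and summing first over $r$ and then over $i$, we get
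\begin{equation*}
  \sum_\omega H(\omega)\ex_\xi f_3(\omega)
  \leq\frac{L}{\abs{W}}\,\frac{(1.06\cdot0.93)^N}{1-0.99^N}=O(N\,0.99^N).
\end{equation*}
None of the three bounds depends on $\ell$, $k$, $k'$ or $H$, and we let $\eta_N$ be their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:noise}]
A successful attempt A1--A4 has transcript $\pi=\xi$, and $F_{\xi,k,k'}=\Pr(\xi)4^{-\ell}f_{\xi,k,k'}$. Put $G_{\xi,k}:=\Pr(\xi)4^{-\ell}g_{\xi,k}$. Its precise price $\Pr(\xi)4^{-\ell-n_0}$ does not depend on $k$, and we may take $\Delta=2$.

Choose $N$ so large that $2^{\ell+1}\eta_N\leq\delta\zeta/2$. By Proposition~\ref{prop:estimate}, every $H$ in $\noisy$ with $n_0$ rounds satisfies
\begin{equation*}
  H(S)\geq4^{-n_0}2^{-\ell}(1-\eta_N)\geq4^{-n_0}2^{-\ell-1}=:\sigma
  \quad\text{and}\quad
  H(D)\leq4^{-n_0}\eta_N\leq\tfrac12\delta\zeta H(S).
\end{equation*}
If the box for the entire protocol belongs to $\noisy$, then so does the box of each block, given the earlier ones. Choose $M$ such that $(1-\gamma\sigma)^M\leq\delta/2$, and apply Theorem~\ref{theo:certify} with $\delta/2$ in place of $\delta$.
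\end{proof}

\end{document}
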